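\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem*{notation*}{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\T}{\mathcal{T}(S)}
\newcommand{\Tvh}{\overline{\T}^{\mathrm{vh}}}
\newcommand{\LQ}{\mathrm{LQ}(S)}
\newcommand{\LQo}{\mathrm{LQ}_0(S)}
\newcommand{\QD}{\mathrm{QD}}
\newcommand{\VR}{V_R}
\newcommand{\dwp}{d_{\mathrm{wp}}}
\DeclareMathOperator{\Vol}{vol}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\tr}{tr}

\title[Compactification and distance via barycenters]
{Masai's compactification and distance on Teichm\"uller space:
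a short proof via barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Masai used the renormalized volume to build a compactification of the
Teichm\"uller space and a distance $d_R$ whose pseudo-Anosov translation
lengths are the volumes of mapping tori. We give short proofs of these
results. The translation length is computed from a Jacobian estimate for
barycenters and Stokes' theorem, without ending laminations, geometric
inflexibility or boundary dynamics. The same argument shows that the
renormalized volume satisfies the triangle inequality, and agrees with $d_R$,
up to an additive error linear in the genus.
\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a closed oriented surface of genus $g\geq2$ and $\T$ its
Teichm\"uller space. Each pair $X,Y\in\T$ is the conformal boundary of a
quasi-Fuchsian manifold $M(X,Y)$, whose renormalized volume we write as
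$\VR(X,Y)$. Masai \cite{Mas} showed that $\VR$ violates the triangle
inequality, and that its horofunctions
$$\nu_Z(X):=\VR(X,Z)-\VR(b,Z),$$
normalized at a base point $b\in\T$, nevertheless lead to a compactification
and to a distance.

The compactification records $\nu_Z(X)$ along with the image $q_Z(X)$ of $Z$
under the Bers embedding based at $X$. These data define a map
$\mathcal V(Z):=(\nu_Z,q_Z)$ into a product space $\LQ$, see
\S\ref{sec.cpt}.

\begin{thm}[{\cite[Theorem 1.1]{Mas}}]\label{thm.cpt}
The space $\LQ$ is compact Hausdorff. The map $\mathcal V:\T\to\LQ$ is a
topological embedding, with image in a compact metrizable subspace $\LQo$.
Hence $\Tvh:=\overline{\mathcal V(\T)}$ is a metrizable compactification
of $\T$.
\end{thm}

The arXiv version of \cite{Mas} asserts that all of $\LQ$ is metrizable. That
clause is false (Remark \ref{rmk.met}), which is why $\LQo$ appears here. The
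compactification itself is unchanged.

The distance, which is not assumed to be symmetric, is
$$d_R(X,Y):=\sup_{Z\in\T}\bigl(\VR(X,Z)-\VR(Y,Z)\bigr).$$
By density, this is also the supremum of $\nu(X)-\nu(Y)$ over
$(\nu,q)\in\Tvh$. The deeper of Masai's two theorems, and our main concern, is
the following.

\begin{thm}[{\cite[Theorem 1.2]{Mas}}]\label{thm.TL}
Let $\psi$ be a pseudo-Anosov mapping class, and give its mapping torus
$M(\psi)$ the hyperbolic metric. Then every $X\in\T$ satisfies
$$\lim_{n\to\infty}\frac1n d_R(X,\psi^nX)=\Vol(M(\psi)).$$
\end{thm}

The proof in \cite{Mas} has three stages. The limit of
$\VR(X,\psi^nX)/n$ is taken from Brock--Bromberg \cite{BB} and
Kojima--McShane \cite{KM}, who use geometric inflexibility. North-south
dynamics on $\Tvh$ is derived from the ending lamination theorem \cite{BCM}
and from results of Brock \cite{Bro} and Ohshika \cite{Ohs} on Bers
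boundaries. Ergodic theory then controls the supremum over $Z$. The later
treatment described by Masai--Matsuda \cite[\S3]{MM} also goes through
north-south dynamics and \cite{BB,KM}.

Our proof uses none of these results, and it gives more.

\begin{thm}\label{thm.main}
\leavevmode
\begin{enumerate}
\item There is a universal constant $\kappa$ such that for all $X,Y,Z\in\T$,
\begin{gather*}
\VR(X,Z)\leq\VR(X,Y)+\VR(Y,Z)+\kappa(g-1),\\
\VR(X,Y)\leq d_R(X,Y)\leq\VR(X,Y)+\kappa(g-1).
\end{gather*}
\item For every pseudo-Anosov $\psi$ and every $X\in\T$, the difference
$d_R(X,\psi^nX)-n\Vol(M(\psi))$ is bounded independently of $n\geq1$.
\end{enumerate}
\end{thm}

Beyond the existence of $M(X,Y)$ and of the hyperbolic metric on $M(\psi)$,
the proof quotes two facts, each about a single quasi-Fuchsian manifold. The
renormalized volume is close to the volume of the convex core, and the
conformal boundary retracts to the convex core by a $2$-Lipschitz map.

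\subsection{Heights and barycenters}
In a hyperbolic manifold $N\cong S\times\R$, measure the height of a surface
by the signed volume between it and a reference surface. Barycenters let us
map every $X\in\T$ into $N$, and so give a height function $u_N:\T\to\R$.
They also map any other such manifold into $N$ with Jacobian at most
$1+\epsilon$. Therefore, up to a bounded error, the volume of a region lying
between $X$ and $Y$ in one manifold dominates $|u_N(X)-u_N(Y)|$ for every
$N$, with equality when $N$ is the manifold containing the region. All such
regions thus have nearly the same volume, namely
$$\sup_N|u_N(X)-u_N(Y)|.$$
This expression satisfies the triangle inequality. We apply this to convex
cores and to pieces of the cyclic cover of $M(\psi)$.

The barycenter map on a Hilbert sphere, its Jacobian estimate and the use of
exponential kernels are due to Besson--Courtois--Gallot \cite{BCG}; see Song
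\cite[\S2]{Son} for a version close to ours. We claim no novelty for
\S\ref{sec.jac}, where we prove the case we need. The interpolation in Lemma
\ref{lem.mix} is of the kind used in the barycentric straightening of
Lafont--Schmidt \cite{LS}. Storm \cite{Sto} applied barycenters to volumes of
convex cores. The closest earlier work is that of Viaggi \cite{Via}, who
recovers the limit of \cite{BB,KM} by gluing convex cores and applying the
Besson--Courtois--Gallot inequality. His gluing needs almost isometric
regions, supplied by the model manifolds of \cite{BCM}. We interpolate
measures in place of metrics, and so need no such regions.

\subsection{Organization of the paper}
Barycenters are treated in \S\ref{sec.bar}, and the quoted results are listed
in \S\ref{sec.pre}. Theorem \ref{thm.cpt} is proved in \S\ref{sec.cpt}.
Theorems \ref{thm.TL} and \ref{thm.main} are proved in \S\ref{sec.dist},
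which depends only on \S\ref{sec.bar} and \S\ref{sec.core}.

\section{Barycenters}\label{sec.bar}
\subsection{The Jacobian estimate}\label{sec.jac}
For $z,p\in\Hy^n$, put
$$\beta(z,p):=\log\cosh d(z,p),\qquad \xi(z,p):=\nabla_z\beta(z,p).$$
The function $\beta$ is smooth, and $d-\log2\leq\beta\leq d$. Since the
Hessian of $\cosh d(\cdot,p)$ is $\cosh d(\cdot,p)$ times the metric, we have
\begin{equation}\label{eq.hess}
|\xi|=\tanh d<1,\qquad \nabla_z\xi=I-\xi\otimes\xi.
\end{equation}
By induction, each covariant $z$-derivative of $\xi$ is bounded uniformly in
$z$ and $p$.

Let $(E,m)$ be a measure space and $w:E\to\Hy^3$ a measurable map. We write
$\Sigma(E)$ for the unit sphere of the real Hilbert space $L^2(E,m)$, and
$\omega$ for the hyperbolic volume form. For $\phi\in\Sigma(E)$ and
$o\in\Hy^3$, set
$$B_\phi(z):=\int_E\bigl(\beta(z,w)-\beta(o,w)\bigr)\phi^2\,dm.$$
The integral converges because $\beta$ is $1$-Lipschitz in $z$. Changing $o$
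only adds a constant to $B_\phi$.

\begin{lem}[cf. \cite{BCG}]\label{lem.bar}
The function $B_\phi$ has a unique minimum point $\bary(\phi)$. The map
$\bary:\Sigma(E)\to\Hy^3$ is smooth and has the following properties.
\begin{enumerate}
\item For all tangent vectors $u_1,u_2,u_3$ at $\phi$,
$$|\bary^*\omega(u_1,u_2,u_3)|\leq3\sqrt3\,\|u_1\|\|u_2\|\|u_3\|.$$
\item If the set $\{d(o,w)\leq R\}$ has $\phi^2m$-measure at least $2/3$, then
$$d(o,\bary(\phi))\leq4R+2,\qquad \|d\bary_\phi\|\leq3\cosh^2(5R+2).$$
\end{enumerate}
\end{lem}
\begin{proof}
The hypothesis of (2) always holds for some $R$. Splitting the integral
accordingly gives
$$B_\phi(z)\geq\tfrac23\bigl(d(o,z)-2R-\log2\bigr)-\tfrac13d(o,z)
\geq\tfrac13\bigl(d(o,z)-4R-2\bigr).$$
As $B_\phi(o)=0$, a minimum exists within distance $4R+2$ of $o$. By
\eqref{eq.hess}, the Hessian of $B_\phi$ is $I-H$, where
$$H:=\int_E\xi\otimes\xi\;\phi^2\,dm\geq0,\qquad
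1-\tr H=\int_E\frac{\phi^2\,dm}{\cosh^2d(z,w)}>0,$$
and $\xi=\xi(z,w)$. So $B_\phi$ is strictly convex, and $\bary(\phi)$ is the
only solution $z$ of $\int_E\xi\,\phi^2dm=0$. This integral is quadratic in
$\phi$, and it is smooth in $(z,\phi)$ by the bounds on the derivatives of
$\xi$. The implicit function theorem shows that $\bary$ is smooth, with
$$d\bary_\phi=-2(I-H)^{-1}T,\qquad Tu:=\int_E\xi\,\phi u\,dm.$$
Here $T:L^2(E)\to T_z\Hy^3$ satisfies $TT^*=H$. In particular $\|T\|\leq1$
and $\|d\bary_\phi\|\leq2/(1-\tr H)$. Under the hypothesis of (2) we have
$1-\tr H\geq\frac23(\cosh(5R+2))^{-2}$, and (2) follows.

For (1), we may assume that the $u_i$ are linearly independent. Let $J$ be a
linear isometry from $\R^3$ onto their span. Then $(TJ)(TJ)^*\leq H$, so
$|\det TJ|\leq\sqrt{\det H}$. By Hadamard's inequality, it remains to show
that
\begin{equation}\label{eq.det}
8\sqrt{\det H}\leq3\sqrt3\,\det(I-H).
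\end{equation}
Increase one eigenvalue of $H$ until the trace is $1$. The left side does not
decrease and the right side does not increase, so it suffices to treat this
case. Let $e_2,e_3$ be the second and third elementary symmetric functions of
the eigenvalues. The standard inequalities $e_2\geq9e_3$ and
$e_2^2\geq3e_3$ give
$$\det(I-H)=e_2-e_3\geq\tfrac89e_2\geq\tfrac89\sqrt{3e_3},$$
which is \eqref{eq.det}.
\end{proof}

For $s>(n-1)/2$, define $\Phi_{n,s}:\Hy^n\to\Sigma(\Hy^n)$ by
$$\Phi_{n,s}(x):=c_{n,s}\,e^{-s\beta(x,\cdot)}.$$
The condition on $s$ makes this function square integrable for the hyperbolic
volume, and $c_{n,s}>0$ normalizes it. The map $\Phi=\Phi_{n,s}$ commutes
with isometries, and it is smooth by \eqref{eq.hess} and dominated
convergence. Rotational symmetry about $x$ gives
\begin{equation}\label{eq.kernel}
\|d\Phi_x(v)\|^2=s^2\int\langle\xi,v\rangle^2\,\Phi(x)^2
=\frac{s^2|v|^2}{n}\int|\xi|^2\,\Phi(x)^2\leq\frac{s^2}{n}|v|^2.
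\end{equation}

\subsection{Heights of surfaces}
Put $\Gamma:=\pi_1(S)$. A \emph{marked manifold} is the quotient of $\Hy^2$
or $\Hy^3$ by a given free, properly discontinuous action of $\Gamma$ by
orientation-preserving isometries. Each $X\in\T$ is represented by one. We
orient $X$ as $S$; its area is $a:=4\pi(g-1)$. A continuous map between
marked manifolds is \emph{marked} if it has a $\Gamma$-equivariant lift to
the universal covers. Such maps always exist, since the manifolds are
aspherical.

\begin{notation*}
A marked $3$-manifold $N$ is homotopy equivalent to $S$, so its volume form
is exact. We fix a smooth primitive $\alpha_N$, and define the \emph{height}
of a Lipschitz map $f:X\to N$ by
$$A_N(f):=\int_Xf^*\alpha_N.$$
\end{notation*}

By Stokes' theorem, the heights at the two ends of a Lipschitz homotopy
differ by at most the integral of its absolute Jacobian.

\begin{defi}
Let $P,N$ be marked manifolds with $\dim N=3$. A map $P\to N$ is
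\emph{$L$-barycentric} if it lifts to $\bary\circ\Phi$ for some choice of
\begin{itemize}
\item a measure space $E$ with a measure-preserving action of $\Gamma$,
\item a measurable equivariant map $w:E\to\widetilde N=\Hy^3$, and
\item an equivariant $L$-Lipschitz map $\Phi:\widetilde P\to\Sigma(E)$.
\end{itemize}
\end{defi}

Uniqueness of the minimum makes $\bary$ equivariant, so every such choice
defines a locally Lipschitz marked map $P\to N$. Precomposing it with an
$L'$-Lipschitz marked map gives an $LL'$-barycentric map. Note that $L$
bounds the Lipschitz constant of $\Phi$ only, and that no bound on $w$ is
required. This is why our estimates are uniform in $N$.

\begin{ex}\label{ex.nat}
Take $E=\widetilde P=\Hy^n$ and $\Phi=\Phi_{n,s}$, and let $w$ be the
equivariant lift of any marked map $P\to N$. By \eqref{eq.kernel} we obtain a
smooth $(s/\sqrt n)$-barycentric map $P\to N$. For $n=2$ and $s=1$, it is in
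particular $1$-barycentric. For $n=3$ and any $s>1$, its absolute Jacobian is
at most $3\sqrt3(s/\sqrt3)^3=s^3$ by Lemma \ref{lem.bar}(1).
\end{ex}

\begin{lem}\label{lem.mix}
Any two $L$-barycentric maps $F_0,F_1:X\to N$ satisfy
$$|A_N(F_0)-A_N(F_1)|\leq9L^2a.$$
\end{lem}
\begin{proof}
Let $(E_i,w_i,\Phi_i)$ define $F_i$. On $E:=E_0\sqcup E_1$, with
$w:=w_0\sqcup w_1$, consider
$$\Phi(x,t):=\bigl(\cos t\cdot\Phi_0(x),\ \sin t\cdot\Phi_1(x)\bigr)
\in\Sigma(E),\qquad 0\leq t\leq\pi/2.$$
This map into a Hilbert space is $L$-Lipschitz in $x$ and $1$-Lipschitz in
$t$, hence differentiable almost everywhere. The map $\bary\circ\Phi$
descends to a Lipschitz homotopy $X\times[0,\pi/2]\to N$ from $F_0$ to $F_1$.
Its absolute Jacobian is at most $3\sqrt3L^2$ by Lemma \ref{lem.bar}(1), and
$3\sqrt3\,\pi/2<9$.
\end{proof}

\begin{lem}\label{lem.near}
For every $L$-Lipschitz marked map $h:X\to N$, there is a $1$-barycentric map
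$F:X\to N$ with $|A_N(F)-A_N(h)|\leq c(L)a$, where $c(L)$ depends only
on $L$.
\end{lem}
\begin{proof}
Take $F$ from Example \ref{ex.nat}, with $n=2$, $s=1$ and $w$ the equivariant
lift $\tilde h$ of $h$. In polar coordinates about $x\in\Hy^2$, the measure
with density $\Phi_{2,1}(x)^2$ is $\sinh r\,dr\,d\theta/(2\pi\cosh^2r)$. It
gives mass $1-1/\cosh2>2/3$ to the disk of radius $2$. So Lemma
\ref{lem.bar}(2) applies with $o=\tilde h(x)$ and $R=2L$. It shows that
$d(\tilde h(x),\widetilde F(x))\leq8L+2$ and that $F$ is $\Lambda$-Lipschitz,
where $\Lambda:=3\cosh^2(10L+2)\geq L$.

The geodesic homotopy from $\tilde h$ to $\widetilde F$, parametrized by
$[0,1]$, is equivariant and has speed at most $8L+2$. It is
$\Lambda$-Lipschitz at each time, by convexity of the distance in $\Hy^3$.
Its absolute Jacobian is therefore at most $c(L):=(8L+2)\Lambda^2$.
\end{proof}

\section{Preliminaries on quasi-Fuchsian manifolds}\label{sec.pre}
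\subsection{Convex cores}\label{sec.core}
Let $V_C(X,Y)$ be the volume of the convex core of $M(X,Y)$. The core is a
totally geodesic surface if $X=Y$, and is homeomorphic to $S\times[0,1]$
otherwise. We use the usual normalization of $\VR$, for which $\VR(X,X)=0$.

\begin{thm}[{\cite{Sch}, \cite[Theorem 1.1]{BC}}]\label{thm.RC}
There is a universal constant $c_0$ such that
$|\VR(X,Y)-V_C(X,Y)|\leq c_0(g-1)$ for all $X,Y\in\T$.
\end{thm}

\begin{thm}[{\cite[Theorem 3.1]{EMM}}]\label{thm.EMM}
Give each component of the conformal boundary of $M(X,Y)$ its hyperbolic
metric. Then its nearest point retraction onto the facing boundary component
of the convex core is $2$-Lipschitz.
\end{thm}

\subsection{Bers embeddings}\label{sec.bers}
Let $\QD(X)=T_X^*\T$ be the space of holomorphic quadratic differentials on
$X$, and $\QD_B(X)$ its closed ball of radius $3/2$ for the hyperbolic sup
norm. The differential $q_Z(X)\in\QD(X)$ is the Schwarzian derivative of the
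projective structure that $M(X,Z)$ induces on $X$, relative to the Fuchsian
one. The following standard facts are needed only in \S\ref{sec.cpt}.
\begin{enumerate}
\item[(a)] For each $X$, the map $Z\mapsto q_Z(X)$ is a topological embedding
of $\T$ into $\QD_B(X)$ (Bers and Nehari; see \cite{McM}).
\item[(b)] For each $Z$, the projective structure induced by $M(X,Z)$ on $X$
depends holomorphically on $X$. Thus $q_Z-q_b$ is a holomorphic section of
$T^*\T$ (Bers; see \cite{McM}).
\item[(c)] The differential of $\VR(\cdot,Z)$ at $X$ sends a Beltrami
differential $\mu$ to $-\mathrm{Re}\int_Xq_Z(X)\mu$
(\cite{KS}; see \cite[\S2]{KM}).
\end{enumerate}

\section{The compactification}\label{sec.cpt}
Let $\dwp$ be the Weil--Petersson distance and $C:=3\sqrt{\pi(g-1)}$. Masai's
space is
$$\LQ:=\prod_{X\in\T}\bigl([-C\dwp(b,X),C\dwp(b,X)]\times\QD_B(X)\bigr)$$
with the product topology. Its points are pairs $(\nu,q)$ of a function and a
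section of $T^*\T$. Let $\LQo$ consist of those pairs for which $\nu$ is
$C$-Lipschitz and $q-q_b$ is holomorphic.

\begin{proof}[Proof of Theorem \ref{thm.cpt}]
The factors of $\LQ$ are compact Hausdorff, hence so is $\LQ$. By (a), the
$L^2$-norm of $q_Z(X)$ is at most $\frac32\sqrt a=C$. So $\nu_Z$ is
$C$-Lipschitz by (c), and $\mathcal V(Z)\in\LQo$ by (b). As in \cite{Mas},
the embedding property comes from (a). Every coordinate of $\mathcal V$ is
continuous, and the single coordinate $q_Z(b)$ recovers $Z$ continuously.

The Lipschitz condition is closed under pointwise limits. Holomorphic
sections of sup norm at most $3$ form a compact set by Montel's theorem, so
the condition on $q$ is closed too. Thus $\LQo$ is compact. For
$(\nu,q)\in\LQo$, both $\nu$ and $q-q_b$ are continuous. Restriction to a
countable dense subset of $\T$ is therefore a continuous injection of $\LQo$
into a countable product of metric spaces. By compactness it is an embedding,
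and $\LQo$ is metrizable.
\end{proof}

\begin{rmk}\label{rmk.met}
Countably many basic neighborhoods of a point of $\LQ$ constrain only
countably many of its uncountably many coordinates. Their intersection is
never a single point, so $\LQ$ itself is not metrizable.
\end{rmk}

\section{The distance}\label{sec.dist}
\subsection{Regions between two surfaces}
\begin{defi}
Let $X,Y\in\T$ and $L\geq1$. A compact subset $K$ of a marked $3$-manifold
$N_0$ is an \emph{$L$-slab between $X$ and $Y$} if there are $L$-Lipschitz
marked maps $h:X\to N_0$ and $k:Y\to N_0$ that bound $K$, in the sense that
\begin{equation}\label{eq.slab}
\left|\int_Kd\eta\right|=\left|\int_Xh^*\eta-\int_Yk^*\eta\right|
\end{equation}
for every smooth $2$-form $\eta$ on $N_0$.
\end{defi}

\begin{ex}\label{ex.core}
The convex core $K$ of $M(X,Y)$ is a $2$-slab between $X$ and $Y$. Indeed,
let $h,k$ be the retractions of Theorem \ref{thm.EMM}, which are marked. If
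$X=Y$, both sides of \eqref{eq.slab} vanish. Otherwise $K$ is a convex
domain, so its boundary is Lipschitz. Orient both boundary components by the
marking. Then the oriented boundary of $K$ is their difference, up to sign,
and $h,k$ map onto them with degree one. Thus \eqref{eq.slab} is Stokes'
theorem.
\end{ex}

\begin{ex}\label{ex.torus}
Represent a pseudo-Anosov class by a diffeomorphism $\psi$. The infinite
cyclic cover $N_0=S\times\R$ of $M(\psi)$ is a marked $3$-manifold, on which
$\tau(x,t):=(\psi(x),t-1)$ is an isometry. Write $X=(S,\sigma)$ with $\sigma$
a hyperbolic metric, so that $\psi^nX=(S,\psi^n_*\sigma)$. The smooth marked
map $h:X\to N_0$, $h(x):=(x,0)$, is $L$-Lipschitz for some $L\geq1$. The
marked map
$$k:\psi^nX\to N_0,\qquad k(x):=(x,-n)=\tau^n\circ h\circ\psi^{-n}(x)$$
is $L$-Lipschitz as well, because $\psi^{-n}:\psi^nX\to X$ is an isometry. So
$S\times[-n,0]$ is an $L$-slab between $X$ and $\psi^nX$, with $L$
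independent of $n$. Its volume is $n\Vol(M(\psi))$.
\end{ex}

For each marked $3$-manifold $N$ and each $X\in\T$, choose a $1$-barycentric
map $F_{X,N}:X\to N$ (Example \ref{ex.nat}). Put
$$u_N(X):=A_N(F_{X,N}),\qquad D(X,Y):=\sup_N|u_N(X)-u_N(Y)|.$$
By its form, $D$ satisfies the triangle inequality. It is finite by Example
\ref{ex.core} and the next proposition.

\begin{prop}\label{prop.slab}
If $K$ is an $L$-slab between $X$ and $Y$, then
$$|D(X,Y)-\Vol(K)|\leq\bigl(18L^2+2c(L)\bigr)a.$$
\end{prop}
\begin{proof}
Let $N_0,h,k$ be as in the definition. Given any $N$ and $1<s\leq\sqrt3$,
Example \ref{ex.nat} provides a smooth $1$-barycentric map $G:N_0\to N$ with
absolute Jacobian at most $s^3$. The maps $G\circ h$, $G\circ k$, $F_{X,N}$
and $F_{Y,N}$ are all $L$-barycentric. Lemma \ref{lem.mix} and
\eqref{eq.slab} with $\eta=G^*\alpha_N$ give
\begin{align*}
|u_N(X)-u_N(Y)|&\leq|A_N(G\circ h)-A_N(G\circ k)|+18L^2a\\
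&=\left|\int_KG^*\omega\right|+18L^2a\ \leq\ s^3\Vol(K)+18L^2a.
\end{align*}
Letting $s\to1$ and taking the supremum over $N$, we get
$D(X,Y)\leq\Vol(K)+18L^2a$.

For the other direction, take $N=N_0$. By Lemmas \ref{lem.mix} and
\ref{lem.near}, $A_N(h)$ is within $(9+c(L))a$ of $u_N(X)$, and likewise for
$A_N(k)$ and $u_N(Y)$. Now \eqref{eq.slab} with $\eta=\alpha_N$ gives
\[
\Vol(K)=|A_N(h)-A_N(k)|\leq D(X,Y)+(18+2c(L))a.\qedhere
\]
\end{proof}

\subsection{Translation length}
\begin{proof}[Proof of Theorems \ref{thm.main} and \ref{thm.TL}]
Apply Proposition \ref{prop.slab} to Example \ref{ex.core}. Together with
Theorem \ref{thm.RC}, this gives a universal constant $c_1$ such that
\begin{equation}\label{eq.VD}
|\VR(X,Y)-D(X,Y)|\leq c_1(g-1)\qquad\text{for all }X,Y\in\T.
\end{equation}
With $\kappa:=3c_1$, the triangle inequality for $D$ yields
$$\VR(X,Z)-\VR(Y,Z)\leq\VR(X,Y)+\kappa(g-1).$$
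The left side equals $\VR(X,Y)$ when $Z=Y$, and its supremum over $Z$ is
$d_R(X,Y)$. This proves Theorem \ref{thm.main}(1).

By (1) and \eqref{eq.VD}, the function $d_R-D$ is bounded. By Proposition
\ref{prop.slab} and Example \ref{ex.torus}, the sequence
$D(X,\psi^nX)-n\Vol(M(\psi))$ is bounded. This proves Theorem
\ref{thm.main}(2), and dividing by $n$ gives Theorem \ref{thm.TL}.
\end{proof}

\section{Questions}
Our value of $\kappa$ is very large, mostly because of Lemma \ref{lem.near}.
\begin{question}
What is the smallest possible constant $\kappa$ in Theorem \ref{thm.main}?
\end{question}
Masai--Matsuda \cite[Conjecture 7.2]{MM} expect Theorem \ref{thm.TL} to hold
for punctured surfaces. Our error terms depend on the surface only through
its area, but we used compactness in Stokes' theorem and in Theorem
\ref{thm.RC}.
\begin{question}
Does Theorem \ref{thm.main} hold for surfaces with punctures?
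\end{question}

\end{document}
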